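\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Rank 2 spiders and the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg's spiders present the representation theories of $A_2$, $B_2$, and $G_2$ by generators and relations, and their non-elliptic webs give a basis for the invariants of any tensor product of irreducible representations. We give a short proof of this theorem for all three Lie algebras, clasps included. The Casimir operator is a linear combination of webs which kills every invariant, yet it is invertible modulo webs that pass through fewer strands. This gives surjectivity, and it reduces injectivity to a count of forests with at most eight leaves. The clasped case follows by moving a cut path off an elliptic face, with the help of an alternating sum over matchings for $G_2$.
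\end{abstract}
\maketitle

\section{Introduction}

Let $V_1,\ldots,V_n$ be irreducible representations of a simple Lie algebra $\g$ or of its quantum group. Characters determine the dimension of
$$\Inv(V_1\otimes\cdots\otimes V_n),$$
but they do not exhibit its elements or say how to contract them. For $\mathrm{sl}(2)$, the crossingless matchings of Rumer, Teller, and Weyl \cite{RTW} do both. Kuperberg \cite{K96} found the analogue in rank 2. Invariants are linear combinations of planar graphs called webs, a few local relations account for all linear dependences, and the non-elliptic webs with non-convex clasps form a basis.

His proof obtains surjectivity from Tannaka--Krein duality and injectivity from a count of all basis webs. The count needs a structure theory of minimal cut paths, with H-moves, cores, and stair-steps. It then needs a classification of certain webs with three clasps, whose details for $B_2$ and $G_2$ are left to the reader, and a comparison with the Grothendieck ring.

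Parts of the theorem have since been treated in other ways. Khovanov and Kuperberg \cite{KK} for $A_2$, and Westbury \cite{We} for single $G_2$ strands, match unclasped basis webs with lattice paths, still using minimal cut paths. The $A_2$ presentation is a case of the theorem of Cautis, Kamnitzer, and Morrison \cite{CKM}, proved by skew Howe duality, and the $B_2$ presentation is a case of those in \cite{BERT,BER}. Elias \cite{El} and Bodish \cite{Bo} construct other web bases, the light ladders.

In this paper we prove the whole theorem without analyzing large basis webs or minimal cut paths. One identity for the Casimir operator shows that webs span the invariants and that all relations come from relations with at most six endpoints. The only webs that we enumerate are small forests, a hexagon, and a square. We assume standard representation theory and the finite computation of Kuperberg's earlier paper \cite{K94} that the defining relations hold among invariant tensors, which is also the starting point of \cite{K96}. We assume neither a first fundamental theorem nor the consistency of the reduction rules.

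\subsection{Acknowledgements}

The definitions are those of \cite{K96}, including cut paths and the devices for removing double edges. The use of the Euler characteristic and of innermost faces in Section~\ref{ssmall} is adapted from \cite{K94}. Diamond lemma arguments for webs are due to Kuperberg and Jaeger and were developed by Sikora and Westbury \cite{SW}; here a dimension count replaces their computation of overlaps. Our use of the Casimir operator is related to the proof of complete reducibility by Casimir and van der Waerden \cite{CW} and to Kostant's quadratic equations for a highest weight orbit (see \cite{Li}). Enugandla and Gaetz \cite{EG} also study clasped webs, in type $A$, through the kernel of the highest weight projection. We have not found the argument of Section~\ref{scasimir} or the sum over matchings of Section~\ref{sclasps} in the literature.

\section{A warm-up: the $A_1$ spider}

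Let $V=\C^2$, and let $U\in\End(V\otimes V)$ be a cap followed by a cup, so that $U^2=-2U$. The switching map is $1+U$, so every permutation of tensor factors is a linear combination of webs. Normalize the Casimir operator to act on $\mathrm{Sym}^mV$ by $m(m+2)$. On $V^{\otimes n}$ it equals $n(n+2)+4\sum_{i<j}U_{ij}$, where $U_{ij}$ is $U$ acting on the $i$th and $j$th factors. Therefore, for $n>0$, every invariant $x$ satisfies
$$x=-\frac{4}{n(n+2)}\sum_{i<j}U_{ij}x.$$
Each $U_{ij}x$ is obtained by applying webs to an invariant with $n-2$ factors. By induction, webs span the invariants. If the same identity holds for formal combinations of webs, then the same induction shows that a combination which vanishes as a tensor is zero. We will carry out this plan in rank 2.

\section{The rank 2 spiders}

The ground field is either $\C$ with $q=1$, or $\C(q,q^{1/2},q^{1/3},\ldots)$ with $q$ generic. Put $[2]=q^{1/2}+q^{-1/2}$ and $[3]=q+1+q^{-1}$.

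A \emph{web} is a graph in a disk, up to isotopy, whose endpoints on the boundary spell a string $s$. For $A_2$ the edges are single and oriented, the vertices are trivalent sources and sinks, and $s$ is a string of signs, with edges pointing toward $+$. For $B_2$ and $G_2$ the edges are single or double, and $s$ is a string of 1's and 2's. Both have a \emph{mixed} vertex, with two single edges and one double edge, and $G_2$ also has a \emph{pure} vertex with three single edges.

By dividing the endpoints into inputs and outputs, we also regard webs as morphisms. We name five webs with two single inputs and two single outputs. The identity is $1$, and $U$ is a cap followed by a cup. In $I$ and $D$ the strands merge into a single or a double edge, respectively, and split again. In $H$ the two strands of the identity are joined by a single rung.

The \emph{web space} $W(s)$ is the span of the webs with boundary $s$, modulo the following local relations. The polygons in them have single sides.
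\begin{itemize}
\item[$A_2$:] A circle is $[3]$. A bigon is $-[2]$ times a strand. A square is the sum of the two pairs of arcs.
\item[$B_2$:] A single circle is $-(q^2+q+q^{-1}+q^{-2})$ and a double circle is $q^3+q+1+q^{-1}+q^{-3}$. A monogon or triangle with double legs is $0$, and a bigon with double legs is $-[2]^2$ times a double strand. The element
\begin{equation}\label{eX}
X=D-U
\end{equation}
is invariant under a quarter turn. We admit $X$ as a tetravalent vertex.
\item[$G_2$:] Single and double circles are the quantum dimensions of the representations of dimension 7 and 14. With single legs, a monogon is $0$; a bigon is $-[3](q^2+q^{-2})$ times a strand; a triangle is $q^2+1+q^{-2}$ times a vertex; a square is $[3](1+U)-(q+q^{-1})(H+I)$; and a pentagon is the sum of the five trees minus the sum of the five other forests. A bigon with double legs is $[2]^2$ times a double strand. Finally,
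\begin{equation}\label{eH}
H-1=-D-\frac{U}{q^2-1+q^{-2}}-\frac{I}{[3]}.
\end{equation}
\end{itemize}
(Two $G_2$ signs differ from the arXiv text of \cite{K96}. For the pentagon we follow \cite{K94}, and the sign of $I$ is forced by $DI=0$. The relation for the $G_2$ bigon with double legs is implicit in \cite{K96}; compare \cite{BW}.) We erase circles as soon as they appear and multiply by their values.

Give the letters $+$ and $1$ the weight $\lambda_1$, and $-$ and $2$ the weight $\lambda_2$. Let $V_s$ be the corresponding tensor product of fundamental representations, with $\dim V_1<\dim V_2$, and let $\wt s$ be its highest weight. The result that we take from \cite{K94} (see also \cite{BW} for the double $G_2$ strand) is that \emph{there are non-zero invariant tensors for the arcs and trivalent vertices which satisfy the above relations}. They define maps
$$\Phi:W(s)\to\Inv(V_s)$$
which respect rotation, tensor product, and contraction. In particular, $\Phi$ is a monoidal functor.

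The \emph{size} of a web is its number of vertices, with $X$ counted twice. A web is \emph{contracted} if no double edge joins two vertices. By \eqref{eX} and \eqref{eH}, any web is a combination of contracted webs of no greater size. A web is \emph{plain} if it has no double edges at all, and a string is plain if it has no 2's. All vertices of a plain web have valence $d$, where
$$(d,p)=(3,6)\text{ for $A_2$ and $G_2$},\qquad (d,p)=(4,4)\text{ for $B_2$}.$$

A face is \emph{internal} if it does not meet the boundary of the disk. It is a \emph{polygon} if it is internal and bounded by a simple closed curve of single edges. An internal face with single sides is \emph{elliptic} if it has fewer than $p$ corners, where for $G_2$ a corner at a mixed vertex counts twice. The set $B(s)$ of \emph{basis webs} consists of the contracted webs with no elliptic face.

\subsection{Clasps and the main theorem}

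Divide $s$ into consecutive substrings $s_1,\ldots,s_k$, called \emph{clasps}. A \emph{cut path} for a clasp is an embedded arc joining the two boundary points that delimit it. It crosses edges transversely, except that it may take \emph{long steps}. For $B_2$, a long step passes through a tetravalent vertex between opposite corners. For $G_2$, it runs along an edge joining two pure vertices, from the face at one end to the face at the other. A cut path with no long steps is \emph{transverse}.

The \emph{weight} of a cut path is the sum of $\lambda_1$ for each single edge crossed and $\lambda_2$ for each double edge crossed or long step. For $A_2$, an edge contributes $\lambda_1$ if it points toward the clasp and $\lambda_2$ otherwise. Write $\mu\preceq\lambda$ if $\lambda-\mu$ is a non-negative rational combination of simple roots. The weight of a cut path is congruent to that of its clasp modulo the root lattice, so for comparing these two weights this is the usual order. A clasp $s_i$ is \emph{non-convex} if all of its cut paths have weight $\succeq\wt s_i$.

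\begin{theorem}[Kuperberg]\label{thmain}
Let $\g$ be $A_2$, $B_2$, or $G_2$, and let $q$ be $1$ or generic.
\begin{itemize}
\item[(a)] For every string $s$, the map $\Phi:W(s)\to\Inv(V_s)$ is an isomorphism and $B(s)$ is a basis.
\item[(b)] For every division of $s$ into clasps, let
$$\pi:W(s)\to\Inv\bigl(V(\wt s_1)\otimes\cdots\otimes V(\wt s_k)\bigr)$$
be $\Phi$ followed by the highest weight projections. The basis webs whose clasps are all non-convex map to a basis. For $A_2$ and $B_2$ the other basis webs map to zero. In all cases, $\ker\pi$ is spanned by the webs in which some clasp $s_i$ has a transverse cut path of weight $\prec\wt s_i$.
\end{itemize}
\end{theorem}

Part (b) contains the equinumeration theorems of \cite{K96}. By part (a), each highest weight projector is a combination of webs, the internal clasp. Clasped webs are stitched by inserting this projector, so the maps $\pi$ identify the clasped combinatorial spider with the clasped algebraic spider.

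\section{The Casimir operator as a web}\label{scasimir}

In this section $q=1$ and all strings are plain. Let $P(s)$ be the space of formal combinations of plain webs, subject only to the erasure of circles. Let $J$ be the ideal generated by the elements of $\ker\Phi$ with at most six endpoints; it is spanned by the results of inserting such an element into a subdisk of a web. Put $Q=P/J$. By construction, \emph{an identity with at most six endpoints holds in $Q$ if it holds for tensors}.

\begin{theorem}\label{thcasimir}
The map $\Phi:Q(s)\to\Inv(V_s)$ is an isomorphism.
\end{theorem}

We first observe that $\Phi$ is onto when $s$ has four letters. Up to rotation, the non-zero spaces in question are the spaces $\End_\g(V_a\otimes V_b)$ for letters $a$ and $b$. Naming representations by their dimensions, we have
$$3\otimes3=\bar3+6,\quad 3\otimes\bar3=1+8,\quad 4\otimes4=1+5+10,\quad 7\otimes7=1+7+14+27.$$
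By the circle and bigon relations, the projector onto each summand but the highest is a multiple of $U$, $I$, or $D$. These projectors and the identity span, and $D$ is a combination of plain webs.

Let $x_\alpha$ be an orthonormal basis of $\g$ for a positive multiple of the Killing form. By the observation, the switching map $t:V_a\otimes V_b\to V_b\otimes V_a$ and the operator $\Omega=\sum x_\alpha\otimes x_\alpha$ on $V_a\otimes V_b$ lift uniquely to $Q$.

As a monoidal category, $Q$ is generated by cups, caps, and vertices, each with at most four endpoints. The identity $t^2=1$, the braid relation, and the identities that move a strand across a generator all have at most six endpoints. Thus $Q$ is a symmetric monoidal category. Since $t\Omega=\Omega t$, we may apply $\Omega$ to any two strands $i$ and $j$ of a string $s$. Define
$$C_s=\sum_i c_i+2\sum_{i<j}\Omega_{ij}\in\End_Q(s),$$
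where $c_i$ is the scalar by which $\sum x_\alpha^2$ acts on the $i$th factor. Then $\Phi(C_s)$ is the Casimir operator of $V_s$, which kills $\Inv(V_s)$.

\begin{lemma}\label{lkills}
If $w\in Q(s)$, then $C_sw=0$.
\end{lemma}
\begin{proof}
Let $f:u\to u'$ be a generator, and label one extra strand by $0$. The identities
$$C_{u'}f=fC_u,\qquad \sum_{j\in u'}\Omega_{0j}\,(1\otimes f)=(1\otimes f)\sum_{j\in u}\Omega_{0j}$$
hold for tensors because $f$ is equivariant. They have at most six endpoints, so they hold in $Q$. If $f$ is placed among any number of other strands, then the terms of $C$ that involve only those strands commute with it too. Hence $C$ commutes with every web. Regarding $w$ as a morphism from the empty string, we get $C_sw=wC_\emptyset=0$.
\end{proof}

\begin{lemma}\label{linvert}
If $s$ has length $n>0$, then $C_s$ is invertible modulo the ideal $T\subset\End_Q(s)$ spanned by morphisms that factor through shorter strings.
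\end{lemma}
\begin{proof}
Modulo $T$, we may discard $U$ and $I$ on any pair of strands. For $A_2$ this leaves only the highest summand of $V_a\otimes V_b$, on which $\Omega=(\wt a,\wt b)>0$. So $C_s$ is congruent to a positive scalar.

For $B_2$ and $G_2$ it leaves $V_2$, on which $t=-1$, and $V(2\lambda_1)$, on which $t=1$. Suitably normalized, the Casimir eigenvalues $(\lambda,\lambda+2\rho)$ on $V_1$, $V_2$, and $V(2\lambda_1)$ are $5,8,12$ for $B_2$ and $12,24,28$ for $G_2$. Thus $\Omega\equiv t$ for $B_2$ and $\Omega\equiv1+t$ for $G_2$. If $z\in\C[S_n]$ is the sum of all transpositions, then
$$C_s\equiv5n+2z\quad(B_2),\qquad C_s\equiv12n+n(n-1)+2z\quad(G_2).$$
The element $z$ acts on the block of a Young diagram by the sum of the contents of its boxes. This is at least $-\binom n2$, which settles $G_2$.

For $B_2$ we have $\Lambda^3V_1\cong V_1$, so the antisymmetrizer on three strands factors through one strand. The two factors have four endpoints and the factorization has six, so it holds in $Q$. Therefore only diagrams with at most two rows survive modulo $T$. Their contents sum to at least $-1$, and $5n-2>0$.
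\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcasimir}]
We use induction on the length of $s$. The empty string is covered by the definition of $J$. Otherwise, Lemma~\ref{linvert} gives
$$1=AC_s+\sum_i g_if_i,\qquad f_i:s\to u_i,\quad g_i:u_i\to s,$$
with each $u_i$ shorter than $s$. If $x\in\Inv(V_s)$, then $x=\sum\Phi(g_i)\Phi(f_i)x$. Each $\Phi(f_i)x$ is in the image of $\Phi$ by induction, and hence so is $x$. If $w\in Q(s)$ and $\Phi(w)=0$, then each $f_iw$ vanishes by induction, and $w=\sum g_if_iw=0$ by Lemma~\ref{lkills}.
\end{proof}

\section{The non-elliptic basis}

In this section we prove Theorem~\ref{thmain}(a), first for plain strings.

\subsection{Small webs}\label{ssmall}

\begin{lemma}\label{lforest}
A plain basis web with at most $2d$ endpoints is either a forest or a single $p$-gon with its $2d$ legs.
\end{lemma}
\begin{proof}
Let $R$ be a component of the union of the closed internal faces. Suppose that it has $v$ vertices, $e$ edges, and $f$ faces, and that $m$ half-edges, its legs, leave it. Since $R$ is contractible and each face has Euler characteristic at most 1, we have $v-e+f\ge1$. With $dv=2e+m$, this gives $(d-2)v\le m-2+2f$.

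Let $c$ be the number of corners at vertices of $R$ that lie outside $R$. A vertex with $j>0$ legs has $j\le d-2$ and at least $j+1$ such corners. Since $p=2d/(d-2)$,
$$\frac{d-1}{d-2}\,m\le c\le dv-pf\le\frac{d}{d-2}\,(m-2).$$
Hence $m\ge2d$. If equality holds, then every face is a disk with $p$ corners, and every vertex on the frontier of $R$ has just one corner in $R$. In that case $R$ is one $p$-gon.

Collapsing each $R$ to a point leaves a forest whose leaves are the endpoints and whose other vertices have valence at least 3. A vertex of valence $m$ forces at least $m$ leaves, with equality only if the forest is a star.
\end{proof}

It follows that \emph{a contracted web with an elliptic face has an elliptic polygon}. Indeed, if the face is not a polygon, then some simple closed curve in it, touching the web in at most one vertex, surrounds part of the web. That part is plain, contains a cycle, and has fewer than $d$ legs. By Lemma~\ref{lforest} it has an elliptic face of its own. So an innermost elliptic face is a polygon.

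\begin{lemma}\label{lreduce}
An elliptic polygon with its legs equals a linear combination of smaller contracted webs.
\end{lemma}
\begin{proof}
For $A_2$, and for $G_2$ with single legs, this is a defining relation. For $B_2$, apply \eqref{eX} at each tetravalent corner, with the double edge pointing away from the polygon. The terms with a $U$ are smaller, and a defining relation applies to the remaining term. Then contract. The case of $G_2$ with a double leg is proved in Section~\ref{sdouble} and is not used before then.
\end{proof}

Thus every plain web can be reduced to a combination of basis webs, one polygon at a time. In particular, $B(s)$ spans $W(s)$ when $s$ is plain.

\begin{lemma}\label{lsmall}
If $q=1$ and $s$ is plain of length at most $2d$, then the webs in $B(s)$ are linearly independent in $\Inv(V_s)$.
\end{lemma}
\begin{proof}
They span by Theorem~\ref{thcasimir}, so it suffices to count them using Lemma~\ref{lforest}. With at most three endpoints there is at most one basis web, and it is non-zero. The other strings that bound webs are listed below, up to rotation, reflection, and reversal of signs. Forests are counted by increasing number of components, and polygons are in bold.
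$$
\begin{array}{ll|ll}
\multicolumn{2}{c|}{A_2}&\multicolumn{2}{c}{B_2}\\
{+}{+}{-}{-}&1+1=2&1^4&1+2=3\\
{+}{-}{+}{-}&0+2=2&1^6&3+6+5=14\\
{+}{+}{+}{+}{-}&1+2=3&1^8&12+28+28+14+\mathbf2=84\\
{+}{+}{+}{+}{+}{+}&2+3=5&\multicolumn{2}{c}{G_2}\\
{+}{+}{+}{-}{-}{-}&2+3+1=6&1^4&2+2=4\\
{+}{+}{-}{+}{-}{-}&1+3+2=6&1^5&5+5=10\\
{+}{-}{+}{-}{+}{-}&0+0+5+\mathbf1=6&1^6&14+15+5+\mathbf1=35
\end{array}
$$
Each total equals $\dim\Inv(V_s)$, as one reads from the tensor squares above and from
\begin{align*}
3^{\otimes3}&=1+2\cdot8+10,\qquad\qquad 4^{\otimes3}=3\cdot4+2\cdot16+20,\\
4^{\otimes4}&=3\cdot1+5\cdot5+6\cdot10+2\cdot14+3\cdot35+35',\\
7^{\otimes3}&=1+4\cdot7+2\cdot14+3\cdot27+2\cdot64+77.\qedhere
\end{align*}
\end{proof}

\subsection{Plain strings}

Let $q=1$. Lemma~\ref{lsmall} has the following consequence.
\begin{itemize}
\item[($*$)] In a subdisk with at most $2d$ endpoints, the result of completely reducing a combination of plain webs depends only on its tensor.
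\end{itemize}

We claim that all complete reductions of a plain web $w$ have the same result $\nu(w)$. By induction on size, the result depends only on the first move. Compare first moves at polygons $F$ and $F'$. If their closures are disjoint, then the moves commute. If $F=F'$, then ($*$) applies to a neighborhood of $F$.

Otherwise their boundaries form a connected graph with $v$ vertices and at least $v+1$ edges, so it has at most $(d-2)v-2$ legs. If $d=4$, then $v\le5$. If $d=3$, then the polygons share an edge and $v\le8$. In either case, a neighborhood of the two closed polygons, with its holes filled in, is a disk with at most $2d$ endpoints. After either first move we may finish reducing inside this disk, and ($*$) shows that the results agree. This proves the claim.

By ($*$) again, the linear map $\nu$ kills $J$, which is all of $\ker\Phi$ by Theorem~\ref{thcasimir}. Since $\nu$ fixes basis webs, they are linearly independent in $\Inv(V_s)$. They also span it, which proves part (a) for plain strings at $q=1$.

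For generic $q$, recall that the irreducible representations of $U_q(\g)$ have forms over the local ring at $q^{1/2}=1$ which specialize to those of $\g$, and that tensor product multiplicities are unchanged \cite[Ch.~5]{Ja}. Each cup or trivalent vertex spans its invariant space, so after rescaling it specializes to its classical counterpart. The caps then specialize too. So does $X$, because $X+U$ is $-[2]^2$ times the projector onto $V_2$. Thus each tensor $\Phi(w)$ with $w\in B(s)$ specializes, up to a non-zero scalar, to the classical one. These tensors are therefore independent, and there are $\dim\Inv(V_s)$ of them.

\subsection{Double endpoints}\label{sdouble}

Let $\hat s$ be $s$ with each 2 replaced by 11. Attaching a mixed vertex, or \emph{fork}, at each double endpoint defines a map $\iota:W(s)\to W(\hat s)$. By the bigon relation, $\iota$ has a left inverse which is also given by a web. So $\Phi$ on $W(s)$ is a retract of $\Phi$ on $W(\hat s)$, and it is an isomorphism.

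To see that $B(s)$ is independent, take $w\in B(s)$ and let $\hat w$ be $\iota(w)$ with each $D$ replaced by $X$ or $H$. Each internal face keeps its count of corners, so $\hat w\in B(\hat s)$. We can recover $w$ from $\hat w$, since each new $X$ or $H$ is attached to the two endpoints of a fork. By \eqref{eX} and \eqref{eH}, $\iota(w)$ is $\pm\hat w$, plus smaller webs, plus $G_2$ webs of the same size in which the two endpoints of some fork meet at a vertex. A web of the last kind is not of the form $\hat w'$. Thus the matrix of coefficients of the webs $\hat w'$ in the vectors $\iota(w)$ is triangular by size, with diagonal entries $\pm1$.

We can now finish Lemma~\ref{lreduce}. An elliptic $G_2$ polygon with a double leg has boundary $2$, $21$, $221$, $22$, $211$, or $2111$. The invariant spaces have dimensions $0,0,0,1,1,2$. By what we have just proved, the last three web spaces are spanned by a strand, by a vertex, and by two trees with two vertices each. These are smaller than the respective polygons. Hence $B(s)$ spans $W(s)$ for every $s$, and part (a) is proved.

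\section{Clasped web spaces}\label{sclasps}

Fix one clasp $s_i$, of weight $\lambda$. Let $K\subset W(s)$ be the kernel of the highest weight projection at this clasp alone. Call a cut path \emph{light} if its weight is not $\succeq\lambda$. Lowering the weight of a light path leaves it light.

For $G_2$, equation \eqref{eH} shows that it is $H-1$, rather than $H$, that factors through weights $\preceq\lambda_2$. We make this correction at all edges at once. A \emph{matching} in a contracted $G_2$ web $w$ is a set $M$ of pairwise disjoint edges, each joining two distinct pure vertices. Let $w\setminus M$ be the web obtained by deleting these edges and smoothing their ends, and put
$$\tilde w=\sum_M(-1)^{|M|}\,w\setminus M.$$
For $A_2$ and $B_2$, put $\tilde w=w$. In every case $\tilde w$ is $w$ plus smaller webs, and it does not depend on the clasp.

\begin{theorem}\label{thkernel}
The space $K$ is spanned by the vectors $\tilde w$, where $w$ is a basis web with a light cut path.
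\end{theorem}

Let $L_N$ be the span of the webs of size at most $N$, contracted or not, that have a \emph{transverse} light cut path.

\begin{lemma}\label{lunion}
We have $K=\bigcup_NL_N$. Moreover, $K$ is spanned by the webs with a transverse cut path of weight $\prec\lambda$.
\end{lemma}
\begin{proof}
A transverse cut path factors a web through a map $V_u\to V_{s_i}$, where $\wt u$ is the weight of the path. If the path is light, then $V(\lambda)$ does not occur in $V_u$, and the web lies in $K$.

Conversely, the kernel of $V_{s_i}\to V(\lambda)$ is a sum of modules $V(\mu)$ with $\mu\prec\lambda$, and each is the image of a map $V_u\to V_{s_i}$ with $\wt u=\mu$. By complete reducibility, $K$ is spanned by the images of invariants under such maps. By part (a), both the maps and the invariants are combinations of webs.
\end{proof}

If $\gamma$ is a cut path in a contracted $G_2$ web $w$, then the edges of its long steps form a matching $E$. Put
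$$w_\gamma=\sum_{M\subset E}(-1)^{|M|}\,w\setminus M.$$
For $A_2$ and $B_2$, put $w_\gamma=w$. Thus $w_\gamma$ has $X$ or $H-1$ at each long step.

\begin{lemma}\label{ltilde}
The space $L_N$ is spanned by the vectors $w_\gamma$, where $w$ is contracted of size at most $N$ and $\gamma$ is light. Each of them is congruent to $\tilde w$ modulo $L_{N-1}$.
\end{lemma}
\begin{proof}
Equations \eqref{eX} and \eqref{eH} replace a long step by a crossing of a double edge, a single edge, or nothing. Hence $w_\gamma\in L_N$. Conversely, take a web with a transverse light path, shortened so that it crosses no edge twice. Removing the internal double edges by the same equations gives a combination of vectors $w_\gamma$.

For the second assertion, group the terms of $\tilde w$ by $M_0=M\setminus E$. The group with $M_0=\emptyset$ is $w_\gamma$. In the web $w\setminus M_0$, an edge of $E$ that meets $M_0$ has lost at least one of its vertices. There we can push $\gamma$ off the edge so that it crosses at most one single edge instead. This gives a light path $\gamma'$ whose long steps are the edges of $E$ disjoint from $M_0$. The group of $M_0$ is then $\pm(w\setminus M_0)_{\gamma'}$, which lies in $L_{N-1}$ if $M_0\ne\emptyset$.
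\end{proof}

\begin{lemma}\label{ldetour}
Let $F$ be an elliptic polygon in a contracted web. If there is a light cut path, then there is one that does not enter $F$.
\end{lemma}
\begin{proof}
Regard a cut path as a walk from face to face. Any walk can be shortened to an embedded one without adding faces or weight. Indeed, we may cut out the part between two visits to a face. If two steps still touch, then one is long and the other visits a face that flanks it. That face is separated by a single edge from each end of the long step, so we can bypass the long step at the cost $\lambda_1\prec\lambda_2$. It therefore suffices to replace two steps $x\to F\to y$, with $x\ne y$, by a walk that avoids $F$ and is no heavier.

For $A_2$, suppose that the steps cross adjacent sides of $F$. Crossing the leg between these sides instead replaces $2\lambda_1$ by $\lambda_2$, or $2\lambda_2$ by $\lambda_1$, which is lower. If the steps cross opposite sides of a square, then their weight is $\lambda_1+\lambda_2$, and so is the weight of going around.

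For $B_2$ and $G_2$, call the faces across the sides of $F$ its neighbors. Any two neighbors are joined by one step of weight $\preceq\lambda_2$. If the two sides are adjacent, we cross the leg or the tetravalent vertex between them. Otherwise $F$ is a $G_2$ square with at most one mixed corner or a pentagon with none, and we run along an intervening side with pure ends. Note also that a long step into $F$ arrives at a corner, and that it starts one single edge away from both neighbors at that corner. There are three cases.
\begin{itemize}
\item[1.] Neither step is long. The detour weighs at most $\lambda_2\prec2\lambda_1$.
\item[2.] One step is long. The detour weighs at most $\lambda_1+\lambda_2$, the original weight.
\item[3.] Both steps are long. If their corners lie on a common side, then the detour weighs $2\lambda_1\prec2\lambda_2$. Otherwise $\g=G_2$, and both corners are adjacent to a pure corner, whose leg we cross. The detour weighs $3\lambda_1\prec2\lambda_2$.\qedhere
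\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thkernel}]
By Lemma~\ref{ltilde}, $L_N/L_{N-1}$ is spanned by the vectors $\tilde w\in L_N$, where $w$ is contracted of size $N$ and has a light cut path. By Lemma~\ref{lunion} and induction on $N$, it suffices to show that $\tilde w\in L_{N-1}$ if $w$ has an elliptic polygon $F$.

Choose a light path $\gamma$ that does not enter $F$, and expand $w_\gamma$ by \eqref{eX} or \eqref{eH} at the long steps. Every term has a transverse light path. In a term of size $N$, the face $F$ is still an elliptic polygon: a tetravalent corner may have become a mixed corner, or two pure corners may have merged into one corner. The path is now disjoint from the closure of $F$, so Lemma~\ref{lreduce} reduces the term without disturbing the path. Hence $w_\gamma\in L_{N-1}$, and $\tilde w\in L_{N-1}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}(b)]
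By part (a) and complete reducibility, $\pi$ is onto and its kernel is the sum of the spaces $K$ of the individual clasps. Lemma~\ref{lunion} gives the stated spanning set. By Theorem~\ref{thkernel}, the kernel is also spanned by the vectors $\tilde w$, where $w$ runs over the basis webs in which some clasp fails to be non-convex. Replacing these webs $w$ by $\tilde w$ is a unitriangular change of the basis $B(s)$. The remaining basis webs therefore map to a basis of the quotient. For $A_2$ and $B_2$ we have $\tilde w=w$, so the replaced webs map to zero.
\end{proof}

\section{Remarks and problems}

\subsection{A second $G_2$ basis}

The vectors $\tilde w$ with $w\in B(s)$ form a rotation-invariant basis of the $G_2$ web space. By Theorem~\ref{thkernel}, for every choice of clasps, the non-zero images of these vectors form a basis of the clasped space. The non-elliptic webs have this property for $A_2$ and $B_2$, but not for $G_2$. It would be interesting to compare the vectors $\tilde w$ with the dual canonical basis.

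\subsection{Other parameters and higher rank}

Like \cite{K96}, we have treated $q=1$ and generic $q$. We expect that the full twist can take the place of the Casimir operator whenever $q$ is not a root of unity. Also, Section~\ref{scasimir} makes no use of faces or curvature. One can ask for which Lie algebras of higher rank an analogue of Lemma~\ref{linvert} holds, and whether it gives a useful bound on the size of a complete set of relations.

\end{document}
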